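\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\stabirr}{stab.irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[On irrationality of sextic threefolds]{On irrationality of sextic threefolds and of hypersurfaces of degree $2n$ in $\mathbb{P}^{n+1}$}
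\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A very general complex hypersurface $X\subset\PP^{n+1}$ of degree $d\geq 2n+1$ is known to have degree of irrationality $d-1$. In lower degree, canonical forms no longer force the fibres of a map of degree at most $d-2$ to be collinear. We prove that for $n\geq 3$ and $d\geq 2n$, both the degree of irrationality of $X$ and its stable version equal $d-1$. In particular, a very general sextic threefold has degree of irrationality $5$, which completes the computation for very general threefolds of general type in $\PP^4$. We also show that for $d\geq 2n+1$ all maps of degree $d-1$ are projections from points of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n$. Its \emph{degree of irrationality} $\irr(X)$ is the smallest degree of a dominant rational map $X\dashrightarrow\PP^n$. Its \emph{stable degree of irrationality} (see \cite{B}) is
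\[
\stabirr(X):=\min\big\{\irr(X\times\PP^m)\ \big|\ m\geq 0\big\}.
\]
If $X\subset\PP^{n+1}$ is a smooth hypersurface of degree $d\geq 2$, projecting from a point of $X$ gives $\stabirr(X)\leq\irr(X)\leq d-1$. A basic problem is to decide when a very general hypersurface attains this bound. For plane curves the answer is a theorem of M.~Noether. After the work of Lopez and Pirola \cite{LP}, and of Bastianelli, Cortini and De Poi \cite{BCD} in dimensions two and three, the following was proved by Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite[Theorem C]{BDELU}.

\begin{theorem}\label{theorem BDELU}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\geq 2n+1$. Then $\irr(X)=d-1$. If $d\geq 2n+2$, every map $X\dashrightarrow\PP^n$ of degree $d-1$ is birationally equivalent to the projection from a point of $X$.
\end{theorem}

Yang \cite{Y} then showed that $\stabirr(X)=d-1$ for $d\geq 2n+2$. We refer to \cite{CM} for a survey, and to \cite{CS} for lower bounds in smaller degree.

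The ranges in Theorem \ref{theorem BDELU} come from the first step of its proof. A general fibre of a map to $\PP^n$ satisfies the Cayley--Bacharach condition with respect to $K_X=\mathcal{O}_X(k)$, where $k=d-n-2$, and so it lies on a line if it has at most $2k+1$ points. This fails for $2k+2$ points, which may lie on a conic. For a sextic threefold, for instance, canonical forms do not exclude a map of degree $4$ whose fibres are four general points of a plane.

We use the variation of $X$ in moduli to rule out such maps.

\begin{theorem}\label{theorem Main}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of dimension $n\geq 3$ and degree $d\geq 2n$. Then
\begin{itemize}
\item[(i)] $\irr(X)=\stabirr(X)=d-1$;

\smallskip
\item[(ii)] if $d\geq 2n+1$, every dominant rational map $X\dashrightarrow\PP^n$ of degree $d-1$ is the projection from a point of $X$ followed by a birational map of $\PP^n$.
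\end{itemize}
\end{theorem}

A very general cubic threefold has degree of irrationality $2$ by \cite{CG}, and a very general quartic threefold has degree of irrationality $3$ by \cite{IM} (see the introduction of \cite{CM}). So in dimension three the picture is as follows.

\begin{corollary}\label{corollary Threefolds}
Let $X\subset\PP^4$ be a very general hypersurface of degree $d\geq 2$, with $d\neq 5$. Then $\irr(X)=d-1$. In particular, this holds whenever $X$ is of general type.
\end{corollary}

We do not solve the problem in every degree. Theorem \ref{theorem Main} says nothing for $d<2n$, and the quintic threefold remains undecided (see Remark \ref{remark Quintic}).

The proof applies Mumford's trace \cite{M} to differential forms on the universal hypersurface. These are built from the twisted vector fields used by Voisin \cite{V1}, following Clemens and Ein. If the points of a fibre satisfy only one linear relation in degree $k$, the forms show that the fibre persists when the equation of $X$ is changed by any polynomial vanishing on its span. Invariance under the ideal of a line appears, for special subvarieties of $X$, in \cite{V1,P,CR}. In our setting the invariance lets us glue two equations, and so produce two different fibres of the same map through a general point, which is absurd. The gluing is modelled on the classical proofs of double transitivity in \cite{H}. To pass from $X\times\PP^m$ to $X$ we use an argument of Bastianelli \cite[proof of Theorem 3.2]{B}.

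Section 2 collects the facts we need on finite sets, traces and plane curves. Theorem \ref{theorem Main} is proved in Section 3.

\section{Preliminaries}

\subsection*{Notation}
All varieties are defined over $\CC$. A property holds at a \emph{general} (resp.\ \emph{very general}) point if it holds outside a finite (resp.\ countable) union of proper closed subsets. We fix integers
\[
n\geq 3,\qquad d\geq 2n,\qquad k:=d-n-2\geq n-2\geq 1 .
\]
Let $V=\CC^{n+2}$, let $\PP=\PP^{n+1}$ be the space of lines in $V$, and put $S_j:=\Sym^jV^*$ and $N:=\dim S_d$. For a linear subspace $\Lambda\subset\PP$, we write $S_j(\Lambda)$ for the forms of degree $j$ on $\Lambda$, and $I_\Lambda(j)$ for the part of degree $j$ of its ideal $I_\Lambda$. Forms are evaluated at points of $\PP$ by choosing lifts to $V$.

Since $d\geq 2n$, a general hypersurface of degree $d$ contains no lines. By a theorem of Voisin \cite{V1}, valid for $n\geq 3$ and $d\geq 2n$, a very general one contains no rational curves.

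\subsection{Cayley--Bacharach sets}

A non-empty set $Z=\{x_1,\dots,x_r\}\subset\PP$ of distinct points \emph{satisfies} $\mathrm{CB}(k)$ if every form of degree $k$ vanishing at all but one of its points vanishes on $Z$. A \emph{relation} on $Z$ is a vector $(c_j)\in\CC^r$ such that $\sum_jc_jQ(x_j)=0$ for all $Q\in S_k$. The support of a non-zero relation satisfies $\mathrm{CB}(k)$. By \cite[Lemma 2.4]{BCD}, a set satisfying $\mathrm{CB}(k)$ has at least $k+2$ points, and it is collinear if it has at most $2k+1$ points. The next case is also standard.

\begin{lemma}\label{lemma CB}
Let $Z$ be a non-collinear set of $2k+2$ points satisfying $\mathrm{CB}(k)$. Then $Z$ spans a plane, and its space of relations has dimension one.
\end{lemma}

\begin{proof}
No line $L$ contains $k+2$ points of $Z$. Otherwise, given $p\in Z\smallsetminus L$, we could cover $Z\smallsetminus\{p\}$ by one hyperplane containing $L$ and $k-1$ further hyperplanes, all missing $p$.

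Two independent relations would give a non-zero relation supported on at most $2k+1$ points, hence $k+2$ collinear points. So there is exactly one relation up to scalars.

If $k=1$, the four points are linearly dependent, hence coplanar. Let $k\geq 2$, and suppose that the span of $Z$ has dimension at least $3$. Divide the $2k+1$ points of $Z\smallsetminus\{x_1\}$ into groups according to the line joining them to $x_1$. Each group has at most $k$ points, and at most two groups have exactly $k$. Choose three points which span a $\PP^3$ together with $x_1$, including one from each group of size $k$. Among the remaining $2k-2$ points, each group has at most $k-1$ members. So these points can be arranged in $k-1$ pairs, each taken from two different groups. The triple and each of the pairs lie on a hyperplane missing $x_1$. These $k$ hyperplanes contradict $\mathrm{CB}(k)$.
\end{proof}

\subsection{Forms on the universal hypersurface}

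The universal hypersurface
\[
\cU:=\{(x,F)\in\PP\times S_d\mid F(x)=0\}
\]
is smooth of dimension $N+n$, and $K_\cU\cong\mathcal{O}_\cU(k)$. Fix a nowhere vanishing section $\Omega$ of $K_\cU(-k)$.

Let $\Lambda\subset\PP$ be a linear subspace, and put
\[
\mathfrak{a}_\Lambda:=\mathfrak{gl}(V)\oplus I_\Lambda(d).
\]
Each $\theta\in\mathfrak{a}_\Lambda$ defines a tangent vector $\theta(x,F)$ at every point $(x,F)\in\cU$ with $x\in\Lambda$. On $\mathfrak{gl}(V)$ this is given by the action of $\GL(V)$ on $\cU$, while $G\in I_\Lambda(d)$ gives the vector $(0,G)$.

\begin{lemma}\label{lemma Forms}
Let $0\leq c\leq k$, let $\theta_1,\dots,\theta_c\in\mathfrak{a}_\Lambda$, and let $Q\in S_k$. There is a regular $(N+n-c)$-form on $\cU$ whose value at each point $(x,F)$ with $x\in\Lambda$ is the contraction of $Q\,\Omega$ with $\theta_1(x,F)\wedge\dots\wedge\theta_c(x,F)$.
\end{lemma}

\begin{proof}
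As $Q$ is a sum of products of linear forms, it suffices to show the following. For $\lambda\in S_1$ and $\theta\in\mathfrak{a}_\Lambda$, some global section of $T_\cU(1)$ takes the value $\lambda(x)\theta(x,F)$ whenever $x\in\Lambda$. This is clear for $\theta\in\mathfrak{gl}(V)$. If $\theta=G=\sum_i\ell_iP_i$, with $\ell_i\in I_\Lambda(1)$, take
\[
(x,F)\longmapsto\Big(0,\ \sum_i\big(\lambda(x)\ell_i-\ell_i(x)\lambda\big)P_i\Big).
\]
The second entry is a form vanishing at $x$, so this vector is tangent to $\cU$.
\end{proof}

\subsection{Families of correspondences with null trace}\label{subsection Families}

Let $B$ be an irreducible variety with an \'etale morphism $B\to S_d$, and set $\cX:=\cU\times_{S_d}B$. We shrink $B$ freely, and we assume that the hypersurfaces $X_b$ are smooth and contain no lines. Suppose that we are given a dominant rational map over $B$,
\begin{equation}\label{equation Family}
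\Phi\colon\cX\times\PP^m\dashrightarrow\PP^{n+m}\times B,\qquad \delta:=\deg\Phi\leq d-1 .
\end{equation}

Let $\cY$ be a connected Galois \'etale cover of a dense open subset of $\PP^{n+m}\times B$ over which $\Phi$ splits into $\delta$ sheets. Projecting the sheets to $\PP$ gives morphisms $\cY\to\PP$. Let $x_1,\dots,x_r$ be the distinct ones. The Galois group permutes them transitively, so each occurs $\delta/r$ times. We denote by $F\colon\cY\to S_d$ the natural map, and for $y\in\cY$ we put
\[
Z_y:=\{x_1(y),\dots,x_r(y)\},\qquad \Lambda_y:=\text{the span of }Z_y .
\]
After replacing $B$ by an \'etale cover and shrinking, we may assume the following:
\begin{itemize}
\item $\cY\to B$ is smooth, with irreducible fibres $\cY_b$;
\item the points $x_j(y)$ are distinct, and $l:=\dim\Lambda_y$ is constant;
\item each map $(x_j,F)\colon\cY\to\cU$ is smooth.
\end{itemize}

Let $\omega$ be a regular $p$-form on $\cU$. Pull it back to a resolution of $\Phi$ which is projective over $B$. Its trace is a regular $p$-form on $\PP^{n+m}\times B$, so it comes from $B$. Since $\dim B=N$, we get
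\begin{equation}\label{equation Trace}
\sum_{j=1}^r(x_j,F)^*\omega=0\qquad\text{whenever }p>N .
\end{equation}

\begin{lemma}\label{lemma Relation}
Let $y\in\cY$, and let $f_j$ be the differential of $(x_j,F)$ at $y$. Let $T\subset T_y\cY$ be a subspace of dimension $N+n$ on which all the $f_j$ are isomorphisms.
\begin{itemize}
\item[(a)] The set $Z_y$ satisfies $\mathrm{CB}(k)$.
\item[(b)] Suppose that the space of relations on $Z_y$ has dimension one. Then for each $\theta\in\mathfrak{a}_{\Lambda_y}$ there is $\tau\in T$ such that $f_j(\tau)=\theta(x_j,F)$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Such subspaces $T$ exist because the $f_j$ are surjective. Fix a volume form $\mathrm{vol}$ on $T$, and write $f_j^*(Q\,\Omega)|_T=c_jQ(x_j)\,\mathrm{vol}$, where $c_j\neq0$. By \eqref{equation Trace}, $(c_j)$ is a relation, which proves (a).

Let $\tau_j\in T$ be the vector with $f_j(\tau_j)=\theta(x_j,F)$. We apply \eqref{equation Trace} to the forms of Lemma \ref{lemma Forms} with $c=1$, which have degree $N+n-1>N$. This gives
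\[
\sum_jc_jQ(x_j)\,\tau_j=0\qquad\text{for all }Q\in S_k .
\]
So $(c_j\alpha(\tau_j))_j$ is a relation for every $\alpha\in T^*$. Under the hypothesis of (b) it is proportional to $(c_j)$. Hence $\tau_1=\dots=\tau_r$.
\end{proof}

\subsection{Plane curves covering irrational curves}

We will use a theorem of Green \cite[Theorem 2]{G}. It states that if $K$ is a base-point-free subspace of codimension at most $j$ in the forms of degree $a$, then $K$ generates all forms of degree $a+j$.

\begin{lemma}\label{lemma Plane Curves}
Let $\Lambda$ be a plane, and let $\Sigma\subset S_d(\Lambda)$ be an irreducible subvariety. Suppose that for general $F_0\in\Sigma$:
\begin{itemize}
\item[(a)] the curve $C=\{F_0=0\}$ is smooth, and it has a morphism of degree $r$ onto a smooth curve of positive genus;
\item[(b)] $T_{F_0}\Sigma$ contains $\ell\, S_{d-1}(\Lambda)$ for some linear form $\ell\neq0$.
\end{itemize}
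Then $r\leq d/2$.
\end{lemma}

\begin{proof}
After a generically finite base change, we may assume that the covers $\pi\colon C\to D$ form a family. Let $\gamma\geq1$ be the genus of $D$, and let $R$ be the Jacobian ring of a general $F_0$. We have $H^{1,0}(C)\cong R_{d-3}$ and $H^{0,1}(C)\cong R_{2d-3}$. The derivative of the period map in a direction $G$ is multiplication by $G$, up to a non-zero constant \cite[Chapter 6]{V2}.

Pick a non-zero $u\in\pi^*H^{1,0}(D)$. The spaces $\pi^*H^1(D)$ form a subvariation of Hodge structure, so $u\cdot T_{F_0}\Sigma\subset R_{2d-3}$ has dimension at most $\gamma$. By (b), the space
\[
K:=\{P\in S_{d-1}(\Lambda)\mid u\ell P=0\text{ in }R\}
\]
has codimension at most $\gamma$. It contains the partial derivatives of $F_0$, so it is base-point-free.

If $\gamma\leq d-3$, Green's theorem gives $u\ell\cdot R_{2d-4}=0$. Then $u\ell=0$ in $R_{d-2}$ by Macaulay duality. This is impossible, because $R_{d-2}=S_{d-2}(\Lambda)$. Hence $\gamma\geq d-2$, and the Riemann--Hurwitz formula yields $d(d-3)\geq r(2\gamma-2)\geq 2r(d-3)$.
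\end{proof}

\section{Proofs}

We keep the setting of Section \ref{subsection Families}. We treat first the collinear sets $Z_y$ with few residual points, and then the sets carrying a single relation.

\begin{theorem}\label{theorem Collinear}
Suppose that $l=1$ and $d-r\leq k+1$. Then $r=\delta=d-1$, and for general $b\in B$ the sets $Z_y$ with $y\in\cY_b$ general are fibres of the projection from a fixed point of $X_b$.
\end{theorem}

\begin{proof}
Replacing $\cY$ by an \'etale cover of an open subset, we can write
\[
\Lambda_y\cdot X_b=x_1+\dots+x_r+\mu_1z_1+\dots+\mu_ez_e .
\]
Here the $z_i\colon\cY\to\PP$ are morphisms with pairwise distinct values, $\mu_i>0$, and $1\leq e\leq d-r\leq k+1$.

Intersecting with lines defines a morphism $\GG(1,n+1)\times B\to\Sym^d\cX$. By \cite[Section 1]{M}, a regular $p$-form $\omega$ on $\cU$ induces a regular $p$-form on $\GG(1,n+1)\times B$, compatibly with pull-back. The induced form vanishes if $p>N$. Pulling it back to $\cY$ and subtracting \eqref{equation Trace}, we obtain
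\begin{equation}\label{equation Residual}
\sum_{i=1}^e\mu_i\,(z_i,F)^*\omega=0\qquad\text{whenever }p>N .
\end{equation}

We claim that, for general fixed $b$, each $z_i$ sweeps out at most a curve. It is enough to treat $z_1$. We may assume that $(z_1,F)$ is a smooth morphism onto a smooth locally closed subvariety $\cS\subset\cU$ of dimension $N+s$. Suppose that $s\geq2$. Then $c:=\codim\cS=n-s\leq k$.

Fix a general $(z,F)\in\cS$. Let $A$ be the space of covectors of $\cU$ at $(z,F)$ which vanish on $T\cS$ and on the image of $\mathfrak{gl}(V)$. Then $\dim A\leq c$. Since $\mathfrak{gl}(V)$ surjects onto $T_z\PP$, no non-zero element of $A$ vanishes on $I_z(d)$. For distinct lines $L,L'$ through $z$ we have $I_L(d)+I_{L'}(d)=I_z(d)$. So a non-zero element of $A$ vanishes on $I_L(d)$ for at most one line $L$ through $z$. The lines arising in this way form a set of dimension at most $c-1$, which is empty if $c=0$.

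On the other hand, the lines $\Lambda_y$ with $y\in\cY_b$ cover $X_b$, and each of them meets $X_b$ in a finite set. So they form a family of dimension at least $n$, and those with $z_1(y)=z$ form a family of dimension at least $c$. We can therefore choose $y$ over $(z,F)$ such that no non-zero element of $A$ vanishes on $I_{\Lambda_y}(d)$. This means that there are $\theta_1,\dots,\theta_c\in\mathfrak{a}_{\Lambda_y}$ spanning the normal space of $\cS$ at $(z,F)$.

As $e\leq k+1$, some $Q\in S_k$ vanishes at $z_2(y),\dots,z_e(y)$ but not at $z$. Let $\omega$ be the $(N+s)$-form given by Lemma \ref{lemma Forms}. At $y$, the first term of \eqref{equation Residual} is non-zero and all the others vanish. This contradiction proves the claim.

If $e\geq 2$, then $\Lambda_y$ is spanned by $z_1$ and $z_2$. So for fixed $b$ it moves in a family of dimension at most $2<n$, which is impossible. Hence $e=1$, and $z_1$ descends to a rational map $\PP^{n+m}\dashrightarrow X_b$. For very general $b$ there are no rational curves on $X_b$, so this map is constant. Finally, the line joining $z_1$ to a general point of $X_b$ is not tangent to $X_b$ at $z_1$. Thus $\mu_1=1$ and $r=d-1$. As $r\leq\delta\leq d-1$, the proof is complete.
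\end{proof}

\begin{theorem}\label{theorem One Relation}
Neither $(l,r)=(1,k+2)$ nor $(l,r)=(2,2k+2)$ can occur.
\end{theorem}

\begin{proof}
Suppose that one of these cases occurs. Then the space of relations on $Z_y$ has dimension one. This is clear if $l=1$, and it follows from Lemma \ref{lemma CB} if $l=2$. Write $\bx=(x_1,\dots,x_r)$, and let
\[
\cW\subset\PP^r\times S_d
\]
be the closure of the image of $(\bx,F)$, where $\PP^r$ stands, in this proof only, for the product of $r$ copies of $\PP$. We regard $\cW$ as a variety over $\cU$ through $(x_1,F)$. Let $\cQ\subset\cW\times_{S_d}\cW$ be the closure of the image of $\cY\times_B\cY$. Both $\cW$ and $\cQ$ are irreducible.

\medskip
\noindent\emph{Step 1. The structure of $\cW$.}
We use the notation of Lemma \ref{lemma Relation}. Fix $0\neq G\in I_{\Lambda_y}(d)$, and let $\tau\in T$ satisfy $f_j(\tau)=(0,G)$ for all $j$. Let $\kappa\in\ker f_1$. For small $\varepsilon\neq0$, we can perturb $T$ so that it contains $\tau+\varepsilon\kappa$ and still satisfies the hypothesis of the lemma. Since $f_1(\tau+\varepsilon\kappa)=(0,G)$, part (b) gives $f_j(\tau+\varepsilon\kappa)=(0,G)$ for all $j$. Hence $\ker f_1\subset\ker f_j$ for all $j$, and therefore
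\begin{equation}\label{equation Dimension}
\dim\cW=N+n,\qquad\dim\cQ=N+2n .
\end{equation}

Applying part (b) to $\theta\in\mathfrak{gl}(V)$, we see that the vector fields of the $\GL(V)$-action are tangent to $\cW$. So $\cW$ is $\GL(V)$-invariant. Let $\cW^\circ\subset\cW$ be the open set where $\bx$ spans an $l$-plane. It is a homogeneous bundle over the Grassmannian $\GG:=\GG(l,n+1)$, and its fibres are irreducible because the stabilizers are connected.

By part (b) again, the constant vector fields given by $I_\Lambda(d)$ are tangent to the fibre over $\Lambda$. So this fibre is invariant under translation by $I_\Lambda(d)$. It therefore has the form
\begin{equation}\label{equation Local}
\big\{(\bx,F)\ \big|\ (\bx,F|_\Lambda)\in W_\Lambda\big\}
\end{equation}
for an irreducible locally closed subvariety $W_\Lambda\subset\Lambda^r\times S_d(\Lambda)$. This subvariety is invariant under linear changes of coordinates on $\Lambda$, and in particular under rescaling of the form. With $M:=\dim S_d(\Lambda)$, we get from \eqref{equation Dimension} that
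\begin{equation}\label{equation Count}
\dim\GG+\dim W_\Lambda-M=n .
\end{equation}

\medskip
\noindent\emph{Step 2. There is a dense open set $\cU'\subset\cU$ with the following property: if $(\bx,\bx',F)\in\cQ$, $x_1=x_1'$ and $(x_1,F)\in\cU'$, then $\bx$ and $\bx'$ have the same span.}

For general $b$, the map $\Phi_b$ assigns a set $Z\ni x$ to a general point $(x,t)\in X_b\times\PP^m$. By \eqref{equation Dimension}, only finitely many of these sets contain a given general $x$. As $\PP^m$ is irreducible, $Z$ does not depend on $t$.

Let $\cW_B\subset\PP^r\times B$ be the closure of the image of $\cY$. It is proper and generically finite over $\cX$. By what we just saw, over a dense open set $\cX'\subset\cX$ all the points in a fibre of $\cW_B\to\cX$ have the same underlying set. We may assume that $B$ is finite over an open set $B_0\subset S_d$. Then every point of $\cQ$ over $B_0$ lifts to $\cW_B\times_B\cW_B$. So we can take for $\cU'$ the part of $\cU$ over $B_0$, with the image of $\cX\smallsetminus\cX'$ removed.

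\medskip
\noindent\emph{Step 3. At a general point of $\cQ$, the two spans meet in at most one point.}

For $l=1$ this just says that the two lines are distinct, so let $l=2$. Let $\Sigma\subset S_d(\Lambda)$ be the closure of the image of $W_\Lambda$, and let $T_0$ be its tangent space at a general point $F_0$. By \eqref{equation Local}, the closure of the image of $\cY$ in $\GG\times S_d$ is
\[
\cV:=\{(\Lambda,F)\mid F|_\Lambda\in\Sigma\}.
\]
Choose coordinates with $\Lambda=\{t_1=\dots=t_{n-1}=0\}$, and write
\[
F\equiv F_0+\sum_it_iF_i\pmod{I_\Lambda^2},\qquad F_i\in S_{d-1}(\Lambda).
\]
At a general point $(\Lambda,F)$, the fibre of $\cV\to S_d$ is smooth, and it coincides locally with the family of planes $\Lambda_y$, $y\in\cY_b$. Its tangent space is
\begin{equation}\label{equation Tangent}
\Big\{(h_1,\dots,h_{n-1})\in S_1(\Lambda)^{n-1}\ \Big|\ \sum_ih_iF_i\in T_0\Big\}.
\end{equation}

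Suppose that, for general $b$, two general planes of this family meet in a line. Then they all lie in a $\PP^3$ or they all contain a line $L$. As they cover $X_b$, the second alternative holds, and they are dense in the $(n-1)$-dimensional family of planes through $L$. Since $X_b$ is smooth and $L\not\subset X_b$, the curve $C=X_b\cap\Lambda$ is smooth for a general plane $\Lambda\supset L$. Indeed, Bertini's theorem applies away from $L$, and $\Lambda$ is not tangent to $X_b$ at any of the finitely many points of $L\cap X_b$.

By the proof of Step 2, a general $x\in C$ determines a set $Z\ni x$, and this set spans $\langle L,x\rangle=\Lambda$. These sets are the general fibres of a morphism $C\to D$ of degree $r$ onto a smooth curve. If $D$ were rational, they would satisfy the Cayley--Bacharach condition for $K_C=\mathcal{O}_C(d-3)$. As $r\leq d-1\leq 2(d-3)+1$, they would be collinear. Hence $D$ has positive genus.

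Let $\ell$ be an equation of $L$ in $\Lambda$. The space \eqref{equation Tangent} equals $(\CC\ell)^{n-1}$, and $n-1\geq2$. Therefore
\[
\{h\in S_1(\Lambda)\mid hF_1\in T_0\}=\CC\ell=\{h\in S_1(\Lambda)\mid hF_2\in T_0\}.
\]
For fixed general $F_0$, the forms $F_1$ and $F_2$ are general and vary independently. So $\CC\ell$ depends on neither of them, and $\ell\,S_{d-1}(\Lambda)\subset T_0$. Lemma \ref{lemma Plane Curves} now gives $r\leq d/2$. But $r=2k+2\geq d-2$ and $d\geq6$, a contradiction.

\medskip
\noindent\emph{Step 4. If $l=2$ and $(\bx,F_0)\in W_\Lambda$ is general, then $x_1$ is a smooth point of the curve $\{F_0=0\}$.}

Otherwise all the $x_j$ are singular points, by Galois transitivity. Differentiating the identity $F_0(x_j)=0$ along $W_\Lambda$, we find that every $G\in T_0$ vanishes at all the $x_j$.

The general fibre of $\cV\to S_d$ has dimension $3(n-1)-\codim T_0$. This is at most $n$ by \eqref{equation Dimension}, and at least $n-1$ because the planes cover $X_b$. If it is $n$, then $\codim T_0=2n-3$. But the points $x_j$ impose $r\geq2n-2$ independent conditions on forms of degree $d$. If it is $n-1$, then $\codim T_0=2n-2$, and the general fibre of $W_\Lambda\to\Sigma$ is a curve. Then all $G\in T_0$ vanish on a fixed curve in $\Lambda$, so $\codim T_0\geq d+1$. Both cases are absurd.

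\medskip
\noindent\emph{Step 5. Let $\cP\subset\cW^\circ\times_{S_d}\cW^\circ$ be the open set where the spans $\Lambda,\Lambda'$ meet in at most one point. Then $\cQ\cap\cP$ is the only component of $\cP$ of dimension at least $N+2n$.}

If $\Lambda$ and $\Lambda'$ are disjoint, the restrictions of $F$ to them can be prescribed independently. By \eqref{equation Local}, the fibre of $\cP$ over such a pair is $W_\Lambda\times W_{\Lambda'}\times\CC^{N-2M}$. So the disjoint pairs, if there are any, give an irreducible set, and its dimension is $N+2n$ by \eqref{equation Count}.

The pairs meeting in one point $p$ form a single $\GL(V)$-orbit, of codimension $n+1-2l$ in $\GG\times\GG$. The fibre of $\cP$ over such a pair is a $\CC^{N-2M+1}$-bundle over
\[
\{F_0(p)=F_0'(p)\}\subset W_\Lambda\times W_{\Lambda'} .
\]
The general $F_0$ is non-zero, so by invariance $F_0(p)$ does not vanish identically on $W_\Lambda$. The same holds for $F_0'(p)$. Hence the locus where both vanish has codimension at least $2$ in $W_\Lambda\times W_{\Lambda'}$. The locus where they are equal and non-zero is irreducible of codimension $1$, since it is the quotient of $\{F_0(p)F_0'(p)\neq0\}$ by the rescaling of $F_0'$. So this part of $\cP$ has dimension $N+2n-(n+1-2l)$, and it has exactly one component of that dimension.

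Now $n+1-2l>0$ unless $(n,l)=(3,2)$, and in that case there are no disjoint pairs. So $\cP$ has exactly one component of dimension at least $N+2n$, and its dimension is $N+2n$. By Step 3 and \eqref{equation Dimension}, it is $\cQ\cap\cP$.

\medskip
\noindent\emph{Step 6. There are points $(\bx,F)$ and $(\bx',F)$ of $\cW^\circ$ at which $\cW\to\cU$ is \'etale, such that $x_1=x_1'$ is the only common point of the spans and is a smooth point of $\{F=0\}$.}

Take homogeneous coordinates $u,v_1,\dots,v_l,w_1,\dots,w_l,t_1,\dots,t_{n+1-2l}$, and put
\[
\Lambda:=\{w=t=0\},\qquad\Lambda':=\{v=t=0\},\qquad \{x\}:=\Lambda\cap\Lambda' .
\]
Let $\iota\in\GL(V)$ be the involution exchanging $v_i$ and $w_i$ for all $i$.

Let $E\subset\cW^\circ$ be the set of points with span $\Lambda$ and $x_1=x$. It is irreducible, because the stabilizer of the flag $x\in\Lambda$ is connected. Let $E^\circ\subset E$ be the open subset where $\cW\to\cU$ is \'etale. It is non-empty by \eqref{equation Dimension} and $\GL(V)$-invariance.

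Membership in $E^\circ$ depends only on $\bx$ and on $F$ modulo $I_\Lambda^2$. Indeed, by \eqref{equation Local}, $\cW$ is smooth at $(\bx,F)$ exactly when $W_\Lambda$ is smooth at $(\bx,F|_\Lambda)$. Moreover, the tangent space to the fibre over $(x,F)$ involves only the restrictions of $F$ to first-order deformations of $\Lambda$.

Modulo $I_\Lambda^2+I_{\Lambda'}^2$, the forms of degree $d$ vanishing at $x$ make up a vector space $J$ with basis
\[
u^{d-1}v_i,\qquad u^{d-1}w_i,\qquad u^{d-1}t_i,\qquad u^{d-2}v_iw_j .
\]
Let $\rho\colon E\to J$ send $(\bx,F)$ to the class of $F$. The monomials of the last three types lie in $I_\Lambda$, so their coefficients can be changed at will within $E$. We distinguish two cases.

Suppose first that the differential of $F|_\Lambda$ at $x$ is not identically zero on $E$. Linear changes of $v_1,\dots,v_l$ then make the coefficients of the $u^{d-1}v_i$ general. So $\rho(E^\circ)$ is dense in $J':=J$.

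Otherwise $l=1$, by Step 4. Let $J'\subset J$ be the subspace where the coefficients of $u^{d-1}v_1$ and $u^{d-1}w_1$ vanish. The set $\rho^{-1}(J')$ is irreducible and surjects onto $J'$. It meets $E^\circ$, because a linear change of the $n\geq2$ variables $w_1,t_1,\dots,t_{n-1}$ removes the coefficient of $u^{d-1}w_1$. So $\rho(E^\circ)\cap J'$ is dense in $J'$.

In both cases $J'$ is $\iota$-invariant, and $\rho(E^\circ)$ contains a dense open subset of $J'$. Hence there are $(\bx,F^{(1)})\in E^\circ$ and $(\bx',F^{(2)})\in\iota E^\circ$ such that $F^{(1)}$ and $F^{(2)}$ have the same class, which is a general element of $J'$. In particular, this class has non-zero differential at $x$. As $F^{(1)}-F^{(2)}\in I_\Lambda^2+I_{\Lambda'}^2$, there is $F\in S_d$ with
\[
F\equiv F^{(1)}\pmod{I_\Lambda^2},\qquad F\equiv F^{(2)}\pmod{I_{\Lambda'}^2}.
\]
Then $(\bx,F)\in E^\circ$ and $(\bx',F)\in\iota E^\circ$, as required.

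\medskip
\noindent\emph{Conclusion.}
Consider the point $q=(\bx,\bx',F)\in\cP$ given by Step 6. The map $\cU\to S_d$ is smooth at $(x_1,F)$, so $\cP$ is smooth of dimension $N+2n$ at $q$. By Step 5, a neighbourhood of $q$ in $\cP$ is contained in $\cQ$. Moreover, $\cW\times_\cU\cW\to\cU$ is \'etale at $q$, hence open near $q$. So this neighbourhood contains a point with $x_1=x_1'$ lying over $\cU'$. Its two spans meet in one point only, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem Main}]
Recall that $\stabirr(X)\leq\irr(X)\leq d-1$. So we must exclude, for very general $X$, two kinds of dominant rational maps:
\begin{itemize}
\item[(a)] maps $X\times\PP^m\dashrightarrow\PP^{n+m}$ of degree $\delta\leq d-2$;
\item[(b)] when $d\geq2n+1$, maps $X\dashrightarrow\PP^n$ of degree $\delta=d-1$ whose general fibres are not those of the projection from a point of $X$.
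\end{itemize}
The pairs consisting of a smooth hypersurface and such a map are parameterized by countably many varieties. Suppose that one of these varieties dominates $S_d$. Passing to a multisection, we obtain a family \eqref{equation Family} consisting of maps of type (a), or of maps of type (b).

In either case $r\leq\delta\leq 2d-2n-2=2k+2$. By Lemma \ref{lemma Relation}, the sets $Z_y$ satisfy $\mathrm{CB}(k)$. If they are not collinear, Lemma \ref{lemma CB} gives $(l,r)=(2,2k+2)$, which is excluded by Theorem \ref{theorem One Relation}. So $l=1$, and the same theorem gives $r\geq k+3$. Hence
\[
d-r\leq n-1\leq k+1 .
\]
By Theorem \ref{theorem Collinear}, we have $\delta=d-1$, and the general sets $Z_y$ are fibres of the projection from a point of $X_b$. This contradicts both (a) and (b).

Finally, two dominant rational maps $X\dashrightarrow\PP^n$ with the same general fibres differ by a birational map of $\PP^n$. This gives assertion (ii).
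\end{proof}

\begin{remark}\label{remark Quintic}
For a quintic threefold we have $k=0$. The vector fields attached to $I_\Lambda(d)$ in Lemma \ref{lemma Forms} then give no regular forms, and Step 1 of Theorem \ref{theorem One Relation} is not available. Our method therefore does not decide whether Corollary \ref{corollary Threefolds} holds for $d=5$.
\end{remark}

\end{document}
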